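\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\diag}{\operatorname{diag}}

\title[Finitely presented representations and the tree.]{Finitely presented
smooth representations of $GL_2(F)$ and the tree.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
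  Let $F$ be a non-archimedean local field of residue characteristic $p$.
  For $F$ of characteristic zero, Shotton showed that the finitely presented
  smooth mod $p$ representations of $SL_2(F)$ form an abelian category, as do
  the $Z$-finite ones of $GL_2(F)$.  We give a short elementary proof, which
  also works when $F$ has characteristic $p$.  It rests on the convexity of
  balls in a tree.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a finite extension $\FF$ of $\FF_p$.  For a locally
profinite group $G$, a compact open subgroup $K$ and a representation $W$ of
$K$, we write $\ind_K^G W$ for the space of compactly supported functions
$q : G \to W$ with $q(kh) = kq(h)$ for $k \in K$ and $h \in G$.  The group $G$
acts on it by right translation.

\begin{definition} \label{def:intro}
  Call a smooth $\FF$-representation of $G$ \textbf{finitely presented} if it
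  is the cokernel of a $G$-map $\ind_{K_1}^G W_1 \to \ind_{K_2}^G W_2$, where
  each $W_i$ is a finite-dimensional smooth $\FF$-representation of a compact
  open subgroup $K_i$.
\end{definition}

Let $F$ be a non-archimedean local field of residue characteristic $p$.  Our
subject is the following result, which for $F$ of characteristic zero is
Theorem~1.2 of Shotton's paper \cite{Shotton}.

\begin{theorem} \label{thm:main}
  Let $G$ be $SL_2(F)$ or $GL_2(F)$, with centre $Z$.  Among the smooth
  $\FF$-representations of $G$, those that are finitely presented form an
  abelian subcategory.  So do those that are finitely presented and
  $Z$-finite.
\end{theorem}

We obtain it as a special case of Theorem~\ref{thm:gl2} and
Corollary~\ref{cor:Z}.  As in \cite{Shotton}, these allow a division algebra
in place of $F$ and a noetherian local ring in place of $\FF$.

The difficulty lies in showing that kernels are finitely generated.  Shotton
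does this by passing to modules over Kohlhaase's completed group ring
\cite{Kohlhaase}, identifying that ring with an amalgam of Iwasawa algebras,
and applying the noetherianity theorem of Lazard \cite{Lazard} and the
coherence theorem of \r{A}berg \cite{Aberg}.  A further argument deals with
the centre.  We work with the representations themselves.  A fibre product
reduces us to a map $f : V \to \ind_K^G W$, and a vector in the target has a
support in the Bruhat--Tits tree.  For a large radius $r$ and each vertex $x$,
we lift to $V$ \emph{all} the vectors of $f(V)$ supported within distance $r$
of $x$.  Because balls are convex, $\ker(f)$ is then generated by relations
between the lifts at adjacent vertices (Proposition~\ref{prop:key}).  Beyond
the existence of the tree, we use only basic facts about commutative
noetherian rings.

Studying presentations on the tree is an old idea.  The families of submodules
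that we use are coefficient systems of the kind considered by Schneider and
Stuhler \cite{SS}, and presentations whose relations come from edges are the
`standard presentations' of Colmez \cite{Colmez}.  The work closest to our
argument is that of Hu and Vign\'eras.  Hu \cite[Th\'eor\`eme~1.3]{Hu} proves
that an irreducible mod $p$ representation of $GL_2(F)$ with central character
is finitely presented if and only if it has a standard presentation, if and
only if its canonical diagram is finite-dimensional.  Vign\'eras
\cite{Vigneras} shows that, in a finitely presented representation of the Borel
subgroup, the subspaces spanned over the two halves of the tree have finitely
generated intersection; she also treats the centre as we do, by means of a
Laurent polynomial ring.  Induction by removing an extremal vertex is a
familiar device as well.  What we add is the choice of submodules that makes it
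apply to an arbitrary map $f$ as above.

When $F$ has characteristic zero, Timmins \cite{Timmins} has shown that the
completed group ring of $GL_n(F)$ is coherent exactly for $n \leq 2$.  With
\cite[Proposition~3.8]{Shotton}, this already gives the case of
Theorem~\ref{thm:main} without $Z$-finiteness for such $F$.  The case where $F$
has characteristic $p$ is left open in the introduction of \cite{Shotton}, and
I do not know of an earlier proof.

\section{Finitely presented representations.}

From now on $A$ is a commutative noetherian local ring with maximal ideal
$\mf$; this includes the coefficient rings of \cite{Shotton}, whose definitions
we recall.  Representations are on $A$-modules, and $G$ is a locally profinite
group.  By an \emph{abelian subcategory} we mean a full subcategory closed
under kernels, cokernels and finite direct sums.

\begin{definition}
  A representation $W$ of a profinite group has \emph{finite rank} if $W$ is
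  finitely generated over $A$ and, for each $n$, some open subgroup acts
  trivially on $W/\mf^n W$.  A representation $V$ of $G$ is \emph{$K$-finite}
  if $A[K]v$ has finite rank for all $v \in V$ and all compact open subgroups
  $K$.
\end{definition}

Finite rank is preserved by finite direct sums, quotients and (by the
Artin--Rees lemma) subrepresentations, and therefore so is $K$-finiteness.  If
$W$ is a finite rank representation of a compact open subgroup $K$, we call
$\ind_K^G W$ \emph{basic}.  A basic representation is $K$-finite: if $K'$ is
compact open and $S \subset G$ is finite, the functions supported on $KSK'$
form a finite rank representation of $K'$.  Note also that, as spaces of
functions,
\begin{equation} \label{eq:shrink}
  \ind_K^G W \subset \ind_{K'}^G W
  \quad \text{for every open subgroup } K' \subset K.
\end{equation}

\begin{definition}
  A $K$-finite representation of $G$ is \emph{finitely generated} if it is a
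  quotient of a basic representation, and \emph{finitely presented} if it is
  the cokernel of a map between two basic representations.
\end{definition}

For $A = \FF$, `$K$-finite' means `smooth' and we recover
Definition~\ref{def:intro}.

\begin{lemma} \label{lem:fg}
  For $K$-finite representations, finite generation in this sense is the same
  as finite generation over $A[G]$.  The finitely presented representations are
  those isomorphic to $Q/N$ with $Q$ basic and $N$ a finitely generated
  subrepresentation.
\end{lemma}

\begin{proof}
  The $A[G]$-module $\ind_K^G W$ is generated by the functions supported on
  $K$, which form a copy of $W$.  Conversely, if a finite set generates the
  $K$-finite representation $V$ over $A[G]$, then its $A[K]$-span $W$ has
  finite rank, and $q \mapsto \sum_{h \in K \backslash G} h^{-1}q(h)$ maps
  $\ind_K^G W$ onto $V$.  The second assertion restates the definition.
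\end{proof}

We use this lemma without further comment.

\subsection{$Z$-finiteness} \label{sec:Z}

Let $Z$ be the centre of $G$.  A representation $V$ is \emph{$Z$-finite} if the
image of $A[Z]$ in $\operatorname{End}_A(V)$ is finitely generated as an
$A$-module, and \emph{locally $Z$-finite} if each $A[Z]v$ is.  Both conditions
pass to subrepresentations and quotients and, since $A$ is noetherian, to
finite direct sums.

\section{Trees and coherence.}

We say that $G$ satisfies \emph{Hypothesis T} if it acts on a locally finite
tree $X$, and has a finitely generated central subgroup $\Gamma$, such that:
\begin{enumerate}
\item there are finitely many $G$-orbits of vertices;
\item for each vertex $x$, the stabiliser $G_x$ contains $K\Gamma$ with finite
  index for some compact open subgroup $K$ of $G$.
\end{enumerate}
As compact open subgroups are commensurable, any compact open $K \subset G_x$
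will then do in~(2).  We assume Hypothesis T throughout this section.  Write
$d$ for the distance on $X$, fix a vertex $o$, and put $R = A[\Gamma]$.  By the
Hilbert basis theorem $R$ is noetherian.  (For smooth $\FF$-representations of
$SL_2(F)$ we will have $\Gamma = 1$, and `finitely generated over $R$' will
just mean `finite-dimensional'.)

\begin{lemma} \label{lem:local} \leavevmode
  \begin{enumerate}
  \item For any vertex $x$, the $A[G_x]$-span of a finite subset of a
    $K$-finite representation is finitely generated over $R$.
  \item Let $Q = \ind_K^G W$ be basic, with $K \subset G_o$.  Then
    $Q = \bigoplus_x Q_x$, the sum being over the vertices of $X$, for finitely
    generated $R$-submodules $Q_x$ satisfying $gQ_x = Q_{gx}$ for all
    $g \in G$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) Write $G_x$ as a finite union $\bigcup_i g_i K\Gamma$.  The $A[K]$-span
  $M$ of the subset is finitely generated over $A$, and the $A[G_x]$-span is
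  $\sum_i R g_i M$.

  (2) The sets $C_x = \{h \in G : hx = o\}$ partition $G$, and satisfy
  $KC_x = C_x$ and $C_x g^{-1} = C_{gx}$.  Let $Q_x$ consist of the functions
  supported on $C_x$; then $Q = \bigoplus_x Q_x$ and $gQ_x = Q_{gx}$.  Each
  $C_x$ is empty or a coset of $G_o$, so is a finite union
  $\bigcup_i K\Gamma h_i$.  Hence $Q_x$ is generated over $R$ by the functions
  supported on $\bigcup_i Kh_i$, and these form a finitely generated
  $A$-module.
\end{proof}

The next proposition is the heart of the proof.

\begin{proposition} \label{prop:key}
  Let $f : V \to Q$ be a map from a finitely generated $K$-finite
  representation of $G$ to a basic one.  Then $\ker(f)$ is finitely generated.
\end{proposition}

\begin{proof}
  Enlarging $Q$ does not change the kernel, so by \eqref{eq:shrink} we may
  assume that $Q = \bigoplus_t Q_t$ as in Lemma~\ref{lem:local}~(2).  The
  \emph{support} of an element of $Q$ will now mean the finite set of vertices
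  $t$ at which its component is non-zero.  Let $E$ be a finite set generating
  $V$, and choose $r$ so that all elements of $f(E)$ are supported within
  distance $r$ of $o$.  For each vertex $x$ put
  \[ U_x = f(V) \cap \bigoplus_{d(t,x) \leq r} Q_t. \]
  Then $gU_x = U_{gx}$.  Since balls in $X$ are finite and $R$ is noetherian,
  $U_x$ is finitely generated over $R$.

  We lift the $U_x$ to $V$.  Let $x$ run through a set of representatives,
  containing $o$, for the orbits of vertices.  Choose a finite subset of
  $f^{-1}(U_x)$ whose image generates $U_x$ over $R$, and which contains $E$ if
  $x = o$.  Let $V_x$ be its $A[G_x]$-span, and set $V_{gx} = gV_x$ for
  $g \in G$.  This defines $V_x$ for every vertex $x$.  It is finitely
  generated over $R$ by Lemma~\ref{lem:local}~(1), and we have
  \[ f(V_x) = U_x, \qquad V = \sum_x V_x. \]
  Now let
  \[ L = \sum_{d(x,y) \leq 1} \ker(f) \cap (V_x + V_y). \]
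  Each summand is finitely generated over $R$, and $G$ permutes the summands
  with finitely many orbits.  So $L$ is a finitely generated $A[G]$-module, and
  it is enough to show that every $v \in \ker(f)$ lies in $L$.

  Write $v = \sum_{s \in S} v_s$ with $v_s \in V_s$, where $S$ is the vertex
  set of a finite non-empty subtree.  We use induction on $|S|$.  If $|S| = 1$
  then $v \in L$ by definition.  Otherwise, let $x$ be a leaf of $S$ and $y$
  its neighbour in $S$.  We claim that
  \[ f(v_x) \in U_y. \]
  Let $t$ be in the support of $f(v_x)$, so that $d(t,x) \leq r$.  Since
  $f(v_x) = -\sum_{s \neq x} f(v_s)$, we also have $d(t,s) \leq r$ for some
  $s \in S \setminus \{x\}$.  The ball of radius $r$ about $t$ is a subtree
  containing $x$ and $s$, so it contains the path between them.  This path
  passes through $y$.  Thus $d(t,y) \leq r$, which proves the claim.

  We may therefore choose $w \in V_y$ with $f(w) = f(v_x)$, and then
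  $v_x - w \in L$.  The vector
  \[ v - (v_x - w) = w + \sum_{s \neq x} v_s \]
  lies in $\ker(f)$ and in $\sum_{s \in S \setminus \{x\}} V_s$, so it lies in
  $L$ by induction.  Hence $v \in L$.
\end{proof}

\begin{theorem} \label{thm:tree}
  If $G$ satisfies Hypothesis T, its finitely presented $K$-finite
  representations form an abelian subcategory of the category of
  $A[G]$-modules, and hence of the category of $K$-finite representations.
\end{theorem}

\begin{proof}
  We first show that Proposition~\ref{prop:key} remains true for any finitely
  presented target.  Let $\phi : V \to Q/N$ be a map of $K$-finite
  representations, with $Q$ basic and with $V$ and $N$ finitely generated.  The
  representation
  \[ P = \{(v,q) \in V \oplus Q : \phi(v) = q + N\} \]
  is $K$-finite, and it is finitely generated because of the exact sequence
  $0 \to N \to P \to V \to 0$.  The kernel of the projection $P \to Q$ is
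  $\ker(\phi) \oplus 0$, so $\ker(\phi)$ is finitely generated by
  Proposition~\ref{prop:key}.

  It follows that a finitely generated subrepresentation of a finitely
  presented representation is finitely presented: it is the image of a map from
  a basic representation, and that map has finitely generated kernel.  These
  two facts together give closure under kernels.

  Closure under cokernels holds because the quotient of $Q/N$ by a finitely
  generated subrepresentation is $Q/N'$ with $N'$ finitely generated.  For
  direct sums, it is now enough to treat two basic representations.  By
  \eqref{eq:shrink}, $\ind_{K_1}^G W_1 \oplus \ind_{K_2}^G W_2$ is a finitely
  generated subrepresentation of $\ind_{K_1 \cap K_2}^G (W_1 \oplus W_2)$, and
  so is finitely presented.
\end{proof}

\section{Applications.}

Let $F$ be a non-archimedean local field, of any characteristic, with
uniformiser $\varpi$.  Let $D$ be a finite-dimensional division $F$-algebra,
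with valuation ring $\Oc_D$ and uniformiser $\pi$; we regard $\varpi$ and $\pi$
also as scalar matrices.  Put $G = GL_2(D)$ and $K = GL_2(\Oc_D)$, and write
$G' = SL_2(D)$ for the kernel of the reduced norm on $G$.

We take for $X$ the tree of \cite[Chapter~II, \S1]{Serre}, where $D$ is not
assumed commutative.  Its vertices are the homothety classes of
$\Oc_D$-lattices in $D^2$, and it is locally finite because the residue field
of $D$ is finite.  The group $G$ acts on $X$, transitively on vertices, and the
class $o$ of $\Oc_D^2$ has stabiliser $K\pi^{\ZZ}$.

\begin{theorem} \label{thm:gl2}
  For each of the groups $SL_2(D)$ and $GL_2(D)$, the finitely presented
  objects form an abelian subcategory of the category of $K$-finite
  representations over $A$.
\end{theorem}

\begin{proof}
  By Theorem~\ref{thm:tree} we need only check Hypothesis T.  Since $G$ is
  transitive on vertices and normalises $G'$, it suffices in both cases to
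  check the condition on stabilisers at $o$.

  For $G$, take $\Gamma = \varpi^{\ZZ}$.  We have
  $\varpi \in \Oc_D^\times \pi^e$ for some $e \geq 1$, so $K\Gamma$ has index
  $e$ in $K\pi^{\ZZ}$.

  For $G'$, take $\Gamma = 1$.  The reduced norm has valuation zero on $K$ and
  non-zero valuation at $\pi$, so the stabiliser of $o$ is the compact open
  subgroup $K \cap G'$ of $G'$.  By row reduction, every element of $G$ is an
  element of $G'$ times a diagonal matrix, so every $G'$-orbit contains a
  vertex $\diag(\pi^a, \pi^b)o$.  As $\diag(\pi, \pi^{-1})$ lies in $G'$ and
  $\diag(\pi,\pi)$ fixes $o$, the orbit depends only on the parity of $a + b$.
  There are thus at most two orbits.
\end{proof}

\begin{corollary} \label{cor:Z}
  Theorem~\ref{thm:gl2} remains true for the finitely presented objects that
  are $Z$-finite, and for those that are locally $Z$-finite.
\end{corollary}

\begin{proof}
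  Both conditions are preserved by kernels, cokernels and finite direct sums,
  by Section~\ref{sec:Z}.
\end{proof}

These two statements contain Theorem~5.1 and Corollary~5.2 of \cite{Shotton}.
Taking $A = \FF$ and $D = F$ gives Theorem~\ref{thm:main}.

\begin{remark}
  Suppose that a locally profinite group $H$ is an amalgam $K_1 *_I K_2$ of
  compact open subgroups.  Its Bass--Serre tree
  \cite[Chapter~I, \S4.1]{Serre} has vertex set $H/K_1 \sqcup H/K_2$ and finite
  valencies $[K_i : I]$, so $H$ satisfies Hypothesis T with $\Gamma = 1$.
  Theorem~\ref{thm:tree} therefore also gives \cite[Theorem~4.5]{Shotton},
  without the assumption made there that $H$ is $p$-adic analytic.
\end{remark}

\end{document}
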